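\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{A short proof of the clique factor theorem for pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris proved that for all $r\geq 3$ and $c>0$ there is an $\eps>0$ such that every $(p,\beta)$-bijumbled graph on $n\in r\mathbb N$ vertices with $p>0$, minimum degree at least $cpn$ and $\beta\leq \eps p^{r-1}n$ has a $K_r$-factor. The case $r=3$ settled a conjecture of Krivelevich, Sudakov and Szab\'o. We give a short proof of this theorem whose only outside ingredients are Hall's theorem and a Chernoff bound. The idea is that a randomly chosen family of disjoint $(r-1)$-cliques becomes an absorber once a small part of it is discarded. The proof gives an explicit $\eps$ and needs only the lower bound in the definition of bijumbledness.
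\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$K_r$-factor} of a graph $G$ is a partition of its vertex set into cliques of size $r$. For $r=3$ it is called a \emph{triangle factor}. By the theorems of Corr\'adi and Hajnal~\cite{CH} and of Hajnal and Szemer\'edi~\cite{HS}, minimum degree $(1-1/r)n$ forces a $K_r$-factor in a graph on $n\in r\mathbb N$ vertices, and no smaller minimum degree does. A sufficient condition that applies to sparse graphs must therefore say something about how the edges are distributed.

Such conditions are supplied by the theory of pseudorandom graphs, which goes back to Thomason~\cite{Th} and is surveyed in~\cite{KS}. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all adjacency eigenvalues after the first are at most $\lambda$ in absolute value. In 2004, Krivelevich, Sudakov and Szab\'o~\cite{KSS} conjectured the following statement, and Morris~\cite{Mor} proved it.

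\begin{thm}[Morris]\label{thm:triangle}
There is an $\eps>0$ such that every $(n,d,\lambda)$-graph with $3\mid n$, $d>0$ and $\lambda\leq \eps d^2/n$ has a triangle factor.
\end{thm}

Only the constant can be improved here, since Alon~\cite{Alon} constructed triangle-free $(n,d,\lambda)$-graphs with $\lambda=O(d^2/n)$. Theorem~\ref{thm:triangle} came at the end of a series of partial results. Krivelevich, Sudakov and Szab\'o~\cite{KSS} obtained a triangle factor when $\lambda\leq\eps d^3/(n^2\log n)$, and Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKPpowers} when $\lambda\leq \eps d^{5/2}/n^{3/2}$. Nenadov~\cite{Nen} reached $\lambda\leq\eps d^2/(n\log n)$. Under the conjectured condition, Han, Kohayakawa and Person~\cite{HKP} covered all but $n^{1-\Omega(1)}$ vertices by disjoint triangles.

Morris's result in fact applies to cliques of every size and to graphs that need not be regular. For $A,B\subseteq V(G)$, let $e(A,B)$ be the number of pairs $(a,b)\in A\times B$ with $ab\in E(G)$.

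\begin{dfn}
Let $0\leq p\leq 1$ and $\beta>0$. A graph $G$ is \emph{$(p,\beta)$-bijumbled} if $\big|e(A,B)-p|A||B|\big|\leq\beta\sqrt{|A||B|}$ for all $A,B\subseteq V(G)$.
\end{dfn}

\begin{thm}[Morris {\cite[Theorem 1.4]{Mor}}]\label{thm:morris}
For every integer $r\geq 3$ and every $c>0$ there is an $\eps>0$ such that every $n$-vertex $(p,\beta)$-bijumbled graph $G$ with $r\mid n$, $p>0$, $\delta(G)\geq cpn$ and $\beta\leq\eps p^{r-1}n$ has a $K_r$-factor.
\end{thm}

This contains Theorem~\ref{thm:triangle}, because $(n,d,\lambda)$-graphs are $(d/n,\lambda)$-bijumbled by the expander mixing lemma (see~\cite{KS}). It improved on the conditions $\beta\leq \eps p^{r-1}n/\log n$ of Nenadov~\cite{Nen} and $\beta\leq\eps p^rn$ of Han, Kohayakawa, Morris and Person~\cite{HKMP}. We refer to~\cite{AHPT} for a recent overview.

The paper~\cite{Mor} is 75 pages long, and we know of no other proof of Theorem~\ref{thm:morris} or of Theorem~\ref{thm:triangle}. It builds a hierarchy of absorbers out of so-called diamond trees, and it combines linear programming duality, a nibble theorem and sparse templates, with separate arguments for different ranges of the parameters. Our purpose is to give a short proof which needs none of these. It treats all $r$ and all $p$ at once and yields the following slightly stronger statement.

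\begin{thm}\label{thm:main}
Let $r\geq3$ be an integer, let $0<c,p\leq 1$ and put $\eps:=c^2/(2^{r+6}r^7)$. Let $G$ be a graph on $n$ vertices with $r\mid n$ and $\delta(G)\geq cpn$. Suppose that for some $0<\beta\leq\eps p^{r-1}n$ we have
\begin{equation}\label{eq:lower}
e(A,B)\geq p|A||B|-\beta\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq V(G).
\end{equation}
Then $G$ has a $K_r$-factor.
\end{thm}

Theorem~\ref{thm:morris} follows on replacing $c$ by $\min\{c,1\}$. In the next section we derive Theorem~\ref{thm:main} from one proposition and two lemmas, and explain which ideas are borrowed from earlier work.

\section{Proof of main theorem}\label{sec:main}

We identify a clique with its vertex set. A \emph{matching of cliques} is a family $\Pi$ of pairwise disjoint cliques, and $V(\Pi)$ denotes their union. A vertex \emph{extends} a clique $S$ if it is adjacent to every vertex of $S$. We write $\deg_U(v)$ for the number of neighbours of $v$ in $U$. It is convenient to fix the following assumptions, which do not include a minimum degree condition.

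\begin{setup}\label{setup}
Let $r\geq 3$ be an integer and let $0<\alpha,p\leq 1$. Let $G$ be a graph on a set $V$ of $n$ vertices that satisfies~\eqref{eq:lower} with
\[
0<\beta\leq \frac{\alpha^2}{2^rr}\,p^{r-1}n,
\]
and put $k:=\lceil\alpha n\rceil$.
\end{setup}

We will choose a matching $\Pi$ of almost $n/r$ cliques of size $r-1$, and use Hall's theorem to extend most of them by one vertex each. Hall's condition is hard to guarantee for small sets, so to begin with we ask only for a property of sets of linear size.

\begin{dfn}
A bipartite graph is \emph{$k$-joined} if there is an edge between any $k$ vertices of one class and any $k$ vertices of the other. Given a matching $\Pi$ of cliques in $G$, the \emph{extension graph} $H(\Pi)$ is the bipartite graph with classes $\Pi$ and $V\setminus V(\Pi)$ in which $S$ is adjacent to $v$ when $v$ extends $S$.
\end{dfn}

\begin{prop}\label{prop:joined}
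Assume Setup~\ref{setup}. Let $W\subseteq V$ and $m\in\mathbb N$ satisfy $|W|-(r-1)m\geq\alpha n$. Then $G[W]$ contains a matching $\Pi$ of $m$ cliques of size $r-1$ such that $H(\Pi)$ is $k$-joined.
\end{prop}

We prove this by picking the cliques at random. Each clique has linearly many competing sets to serve, but there are only exponentially many events to avoid in total. A small \emph{constant} failure probability for each clique therefore suffices, and no logarithm is lost.

A $k$-joined graph can still have isolated vertices. The next lemma says that all obstructions to Hall's condition can be removed by discarding fewer than $k$ vertices from each class. Moreover, what remains has a perfect matching no matter which vertices outside a prescribed set $X_0$ are used to balance the two classes. This is the absorbing property that we need.

\begin{lem}\label{lem:template}
Let $k\geq1$ be an integer and let $H$ be a $k$-joined bipartite graph with classes $P$ and $X$. Let $X_0\subseteq X$ and suppose that $|P|,|X_0|\geq 5k$. Then there are sets $P^-\subseteq P$ and $X^-\subseteq X$, each of size less than $k$, such that $H$ has a perfect matching between $P\setminus P^-$ and $X'$ whenever
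\begin{equation}\label{eq:flex}
X_0\setminus X^-\subseteq X'\subseteq X\setminus X^-\qquad\text{and}\qquad |X'|=|P\setminus P^-|.
\end{equation}
\end{lem}

We have no control over which vertices are discarded. They are covered separately by means of the following lemma, which also lets us prescribe the number of cliques used.

\begin{lem}\label{lem:cover}
Assume Setup~\ref{setup}. Let $L\subseteq U\subseteq V$ be such that $\deg_U(v)\geq\alpha pn$ for all $v\in L$, and let $t\geq|L|$ be an integer with $|U|-rt\geq 2\alpha n$. Then $G[U]$ contains a matching of exactly $t$ cliques of size $r$ that covers $L$.
\end{lem}

Apart from these three statements, we need only that $n\geq1/\eps$ (Fact~\ref{fact:large}) and that a random set of vertices inherits the minimum degree condition (Lemma~\ref{lem:reserve}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha:=c/(8r^3)$. Then $\eps=\alpha^2/(2^rr)$, so Setup~\ref{setup} holds. Fact~\ref{fact:large} gives $\alpha n\geq\alpha/\eps\geq1$, and hence $k\leq2\alpha n\leq n/(4r^3)$. By Lemma~\ref{lem:reserve} there is a set $Y\subseteq V$ with
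\begin{equation}\label{eq:Y}
|Y|=\left\lfloor \frac n{2r}\right\rfloor\geq 2r^2k\qquad\text{and}\qquad \deg_Y(v)\geq\frac{cpn}{8r}\geq\alpha pn\quad\text{for all }v\in V.
\end{equation}

\emph{Choosing the $(r-1)$-cliques.} Let $m:=n/r-rk$, so that $m\geq (4r^2-r)k\geq5k$. We have
\begin{equation}\label{eq:room}
|V\setminus Y|-(r-1)m\geq \frac nr-|Y|\geq\frac n{2r}\geq5k.
\end{equation}
Proposition~\ref{prop:joined} therefore provides a matching $\Pi$ of $m$ cliques of size $r-1$ in $V\setminus Y$ such that $H(\Pi)$ is $k$-joined. Put $X:=V\setminus V(\Pi)$ and $X_0:=X\setminus Y$. Then $|X_0|\geq5k$ by~\eqref{eq:room}. Let $\Pi^-\subseteq\Pi$ and $X^-\subseteq X$ be the sets obtained by applying Lemma~\ref{lem:template} to $H(\Pi)$ and $X_0$, and put $\Pi':=\Pi\setminus\Pi^-$.

\smallskip
\emph{Covering the discarded vertices.} Define
\[
L:=X^-\cup V(\Pi^-),\qquad U:=Y\cup L,\qquad t:=\frac nr-|\Pi'|=rk+|\Pi^-|.
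\]
Since $|X^-|,|\Pi^-|<k$, we have $|L|\leq rk\leq t\leq (r+1)k$. By~\eqref{eq:Y},
\[
|U|-rt\geq 2r^2k-r(r+1)k\geq 2k\geq2\alpha n,
\]
and every vertex has at least $\alpha pn$ neighbours in $U$. So by Lemma~\ref{lem:cover} there is a matching $\cS$ of $t$ cliques of size $r$ with $L\subseteq V(\cS)\subseteq U$. Note that $U$ is disjoint from $V(\Pi')$.

\smallskip
\emph{Completing the factor.} Let $X':=V\setminus(V(\Pi')\cup V(\cS))$. Then
\[
|X'|=n-(r-1)|\Pi'|-rt=|\Pi'|.
\]
As $\cS$ covers $L$, we have $X'\subseteq X\setminus X^-$. As $X_0\setminus X^-$ is disjoint from both $U$ and $V(\Pi')$, we have $X_0\setminus X^-\subseteq X'$. Thus~\eqref{eq:flex} holds, and $H(\Pi)$ has a perfect matching between $\Pi'$ and $X'$. Add to each clique of $\Pi'$ the vertex matched to it. The resulting $r$-cliques, together with $\cS$, form a $K_r$-factor of $G$.
\end{proof}

Several parts of this scheme have precedents. The conclusion of Lemma~\ref{lem:template} is essentially the defining property of Montgomery's robustly matchable bipartite graphs, or \emph{templates}~\cite{Mont}, which were applied to clique factors in~\cite{HKMP} and~\cite{Mor}. In those papers a template is fixed in advance and then realised in $G$, which in~\cite{Mor} requires diamond trees of polynomial size. Here the template is whatever survives of the extension graph, so nothing has to be embedded. Deleting non-expanding sets to obtain an expander is a standard device (see~\cite[Section 2]{Kriv}), and Nenadov~\cite[Lemma 3.5]{Nen} used it for triangle factors.

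The random reserve $Y$ and statements similar to Lemma~\ref{lem:cover} appear in both~\cite{Nen} and~\cite{Mor}, where the covering is done with Haxell's matching theorem and with a two-round algorithm, respectively. We instead give priority to vertices that are running out of neighbours. That idea comes from the algorithmic proof of the blow-up lemma~\cite{KSSz} (see also~\cite{ABHKPblow}), as does the general plan of following a random greedy stage by Hall's theorem. A random choice that serves exponentially many sets at once is used in~\cite[Section 7.2]{Mor} to select the removable vertices of a diamond tree. Random greedy families of triangles in bijumbled graphs were used by Chen, Chen, Han and Zhao~\cite{CCHZ} in their work on random sparsification. What we believe to be new is Proposition~\ref{prop:joined}, together with the observation that it already provides an absorber under the condition $\beta\leq\eps p^{r-1}n$.

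Section~\ref{sec:prelim} contains the preliminaries. Proposition~\ref{prop:joined} is proved in Section~\ref{sec:joined}, Lemma~\ref{lem:template} in Section~\ref{sec:template} and Lemma~\ref{lem:cover} in Section~\ref{sec:cover}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $A,S\subseteq V=V(G)$, let $N_A(S)$ be the set of vertices of $A$ that are adjacent to all of $S$. In particular $N_A(\emptyset)=A$, and we write $N_A(v)$ for $N_A(\{v\})$. The empty set counts as a clique of size $0$. The set of vertices with low degree into $A$ is denoted by
\[
B(A):=\{v\in V:\deg_A(v)<p|A|/2\}.
\]

\subsection{Properties of bijumbled graphs}
We use~\eqref{eq:lower} only through the next two statements. Both are standard, and versions of them can be found in~\cite{Mor,Nen}.

\begin{fact}\label{fact:large}
Under the hypotheses of Theorem~\ref{thm:main}, we have $n\geq1/\eps$ and $\delta(G)\geq100r\sqrt n$.
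\end{fact}

\begin{proof}
Let $v$ be a vertex of degree $d$ and put $\theta:=\eps/c\leq1$. Applying~\eqref{eq:lower} to $\{v\}$ and $V\setminus N_V(v)$ gives $0\geq p(n-d)-\beta\sqrt{n-d}$. Hence
\[
1\leq\sqrt{n-d}\leq\beta/p\leq\eps pn\leq\theta d.
\]
In particular $n\geq1/\eps$. It also follows that $d\leq\theta d^2$ and $n-d\leq\theta d^2$. So $d^2\geq n/(2\theta)\geq 2^{r+5}r^7n\geq(100r)^2n$.
\end{proof}

\begin{lem}\label{lem:low}
If $G$ satisfies~\eqref{eq:lower} with $p>0$, then $|B(A)|\leq 4\beta^2/(p^2|A|)$ for every nonempty $A\subseteq V$.
\end{lem}

\begin{proof}
Let $B:=B(A)$. Then $e(A,B)\leq p|A||B|/2$, so~\eqref{eq:lower} gives $p|A||B|/2\leq\beta\sqrt{|A||B|}$. This rearranges to the claimed bound.
\end{proof}

\subsection{Concentration of random variables}
We need the Chernoff bound for the hypergeometric distribution~\cite[Theorems 2.1 and 2.10]{JLR}: if $Z$ is hypergeometric with mean $\mu$, then $\PP[Z\leq\mu/2]\leq \ee^{-\mu/8}$.

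\begin{lem}\label{lem:reserve}
Under the hypotheses of Theorem~\ref{thm:main}, there is a set $Y\subseteq V$ of size $\lfloor n/(2r)\rfloor$ with $\deg_Y(v)\geq cpn/(8r)$ for all $v\in V$.
\end{lem}

\begin{proof}
Choose $Y$ uniformly among the sets of this size. Since $n\geq1/\eps\geq2r$, we have $|Y|\geq n/(4r)$. For each $v$, the variable $\deg_Y(v)$ is hypergeometric with mean $\mu\geq\delta(G)/(4r)$. Thus $\mu/2\geq cpn/(8r)$, and $\mu\geq25\sqrt n$ by Fact~\ref{fact:large}. The probability that some vertex violates the conclusion is therefore at most $n\ee^{-3\sqrt n}<1$.
\end{proof}

\section{Random cliques}\label{sec:joined}

The usual way to find a clique in a bijumbled graph is to pick its vertices one at a time, each with a typical degree into the common neighbourhood of its predecessors. We make these choices at random. The resulting clique is then likely to be extended by a vertex of any given large set $A$, although its distribution does not depend on $A$.

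\begin{lem}\label{lem:random}
Let $G$ satisfy~\eqref{eq:lower} with $0<p\leq1$. Let $j\geq0$ be an integer and let $x>0$ and $0<\eta\leq1/2$ be such that $\beta\leq\eta(p/2)^jx$. Then for every $W\subseteq V$ with $|W|\geq x$ there is a random clique $S\subseteq W$ of size $j$ such that
\[
\PP[N_A(S)=\emptyset]\leq2j\eta^2\qquad\text{for every $A\subseteq V$ with }|A|\geq x.
\]
\end{lem}

\begin{proof}
We use induction on $j$. For $j=0$ take $S=\emptyset$. Now let $j\geq1$. Then $\beta\leq\eta px/2$, so Lemma~\ref{lem:low} gives $|B(A)|\leq\eta^2x$ whenever $|A|\geq x$. In particular $|W\setminus B(W)|\geq x/2$.

Choose $v\in W\setminus B(W)$ uniformly at random and put $x':=px/2$. Then $|N_W(v)|\geq x'$ and $\beta\leq\eta(p/2)^{j-1}x'$. Given $v$, let $S'\subseteq N_W(v)$ be the random clique of size $j-1$ provided by the induction hypothesis with $x'$ in place of $x$. Put $S:=S'\cup\{v\}$.

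Fix $A$ with $|A|\geq x$. The probability that $v\in B(A)$ is at most $\eta^2x/(x/2)=2\eta^2$. Conditional on any choice of $v\notin B(A)$, the set $A':=N_A(v)$ has size at least $x'$, and so $N_A(S)=N_{A'}(S')$ is empty with probability at most $2(j-1)\eta^2$. Adding these two bounds completes the proof.
\end{proof}

\begin{cor}\label{cor:cliques}
Assume Setup~\ref{setup} and let $W\subseteq V$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:random} If $|W|\geq\alpha n$, then there is a random clique $S\subseteq W$ of size $r-1$ such that $\PP[N_A(S)=\emptyset]\leq\alpha^2/9$ for every $A\subseteq V$ with $|A|\geq\alpha n$.
\item\label{it:big} If $|W|\geq\alpha n$, then $G[W]$ contains a copy of $K_r$.
\item\label{it:small} If $|W|\geq\alpha pn/2$, then $G[W]$ contains a copy of $K_{r-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\eta:=\alpha/(2r)$. The bound in Setup~\ref{setup} reads $\beta\leq\eta(p/2)^{r-1}\alpha n$, and $2(r-1)\eta^2\leq\alpha^2/9$ because $r\geq3$. Part~\ref{it:random} is now Lemma~\ref{lem:random} with $j=r-1$ and $x=\alpha n$, and~\ref{it:big} follows from it by taking $A=W$. For~\ref{it:small}, apply Lemma~\ref{lem:random} with $j=r-2$, $x=\alpha pn/2$ and $A=W$. With positive probability, some vertex of $W$ extends the resulting clique.
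\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:joined}]
We choose $S_1,\dots,S_m$ in turn. Given $S_1,\dots,S_{i-1}$, the set $W\setminus(S_1\cup\dots\cup S_{i-1})$ has at least $\alpha n$ vertices. Let $S_i$ be the random clique in this set given by Corollary~\ref{cor:cliques}\ref{it:random}.

Fix $A\subseteq V$ and $I\subseteq\{1,\dots,m\}$ with $|A|=|I|=k$. Whatever the earlier choices were, the conditional probability that $N_A(S_i)=\emptyset$ is at most $\alpha^2/9$. So the probability that $N_A(S_i)=\emptyset$ for all $i\in I$ is at most $(\alpha^2/9)^k$. Since $m\leq n$ and $k\geq\alpha n$, the probability that this happens for some pair $(A,I)$ is at most
\[
\binom nk^2\left(\frac{\alpha^2}9\right)^k\leq\left(\frac{\ee n}{k}\right)^{2k}\left(\frac{\alpha^2}9\right)^k\leq\left(\frac{\ee^2}9\right)^k<1.
\]
If it happens for no pair, then $\Pi:=\{S_1,\dots,S_m\}$ has a $k$-joined extension graph.
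\end{proof}

\section{Templates in joined graphs}\label{sec:template}

For a set $I$ of vertices of the bipartite graph $H$, let $\Gamma(I)$ be the set of vertices with at least one neighbour in $I$. Hall's theorem states that a bipartite graph with classes of equal size has a perfect matching if $|\Gamma(I)|\geq|I|$ for every subset $I$ of the first class.

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Call a pair $(I,J)$ with $I\subseteq P$ and $J\subseteq X$ \emph{deficient} if $|I|,|J|\leq2k$ and
\[
|(\Gamma(I)\cap X_0)\setminus J|\leq|I|,\qquad\qquad|\Gamma(J)\setminus I|\leq|J|.
\]
Every deficient pair satisfies $|I|,|J|<k$. Indeed, if $|I|\geq k$, then fewer than $k$ vertices of $X_0$ lie outside $\Gamma(I)$, as $H$ is $k$-joined. This gives $|X_0|<k+|J|+|I|\leq5k$, contrary to our assumption. In the same way, $|J|\geq k$ would give $|P|<k+|I|+|J|\leq5k$.

The pair $(\emptyset,\emptyset)$ is deficient. Let $(P^-,X^-)$ be a deficient pair with $|P^-|+|X^-|$ as large as possible, and put $P':=P\setminus P^-$. Suppose that $X'$ satisfies~\eqref{eq:flex} but that there is no perfect matching between $P'$ and $X'$. By Hall's theorem there is a set $I\subseteq P'$ with $|\Gamma(I)\cap X'|<|I|$. Put $J:=X'\setminus\Gamma(I)$. There is no edge between $I$ and $J$, and $|X'|=|P'|$, so
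\[
|\Gamma(J)\cap P'|\leq|P'|-|I|<|X'|-|\Gamma(I)\cap X'|=|J|.
\]
In particular $I$ and $J$ are both nonempty. Since $H$ is $k$-joined, one of them has size less than $k$.

Suppose that $|I|<k$. From $X_0\setminus X^-\subseteq X'$ we get $|(\Gamma(I)\cap X_0)\setminus X^-|<|I|$. As $I$ is disjoint from $P^-$, it follows that $(P^-\cup I,X^-)$ is deficient. Suppose instead that $|J|<k$. We have $|\Gamma(J)\setminus P^-|<|J|$ and $J$ is disjoint from $X^-$, so $(P^-,X^-\cup J)$ is deficient. Either case contradicts the choice of $(P^-,X^-)$.
\end{proof}

\section{Covering the discarded vertices}\label{sec:cover}

The set $L$ in Lemma~\ref{lem:cover} may be much larger than $pn$, so a careless greedy algorithm could use up the whole neighbourhood of a vertex before covering it. To prevent this, we always treat a vertex with the fewest remaining neighbours.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
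We choose disjoint $r$-cliques $Q_0,\dots,Q_{t-1}$ in turn. At step $j$, let $U_j:=U\setminus(Q_0\cup\dots\cup Q_{j-1})$ and note that $|U_j|\geq2\alpha n$. If $L\cap U_j=\emptyset$, let $Q_j$ be any $r$-clique in $U_j$; there is one by Corollary~\ref{cor:cliques}\ref{it:big}. Otherwise, let $v_j$ be a vertex of $L\cap U_j$ for which $\deg_{U_j}(v_j)$ is smallest, and let $Q_j$ be an $r$-clique in $U_j$ containing $v_j$. Since $t\geq|L|$, these cliques will cover $L$. It remains to show that $Q_j$ exists in the second case. By Corollary~\ref{cor:cliques}\ref{it:small}, it is enough to check that $\deg_{U_j}(v_j)\geq\alpha pn/2$.

Let $i\leq j$ be the largest index with $\deg_{U_i}(v_j)\geq\alpha pn$. Such an index exists because $U_0=U$. For $i<h\leq j$ we have $v_j\in L\cap U_h$, so $v_h$ is defined, and by its choice
\[
\deg_{U_j}(v_h)\leq\deg_{U_h}(v_h)\leq\deg_{U_h}(v_j)<\alpha pn\leq p|U_j|/2.
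\]
Thus $v_{i+1},\dots,v_j$ are distinct elements of $B(U_j)$. By Lemma~\ref{lem:low} and Setup~\ref{setup},
\[
j-i\leq|B(U_j)|\leq\frac{4\beta^2}{p^2\cdot2\alpha n}\leq\frac{2\alpha^3p^{2r-4}n}{4^rr^2}\leq\frac{\alpha pn}{2r},
\]
where the last step uses $r\geq3$. Since $|U_i\setminus U_j|=r(j-i)$, we conclude that $\deg_{U_j}(v_j)\geq\alpha pn-r(j-i)\geq\alpha pn/2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

For fixed $r$ and $c$, the proof gives a randomised algorithm that, given $G$ and $p$, finds a $K_r$-factor in polynomial time. The sets $Y$ and $\Pi$ are sampled directly, and they have the required properties with probability at least $1-n\ee^{-3\sqrt n}-(\ee^2/9)^{\alpha n}$. The proof of Lemma~\ref{lem:cover} is already an algorithm. Finally, there is no need to find a largest deficient pair. Start with $(\emptyset,\emptyset)$ and run the last two steps of the proof of Theorem~\ref{thm:main}, which produce $X'$ for any deficient pair. If the perfect matching does not exist, then a bipartite matching algorithm returns a set violating Hall's condition, and this enlarges the pair as in Section~\ref{sec:template}. This can happen at most $2k$ times.

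Morris~\cite[Section 9]{Mor} conjectured that the condition $\beta\leq\eps p^\Delta n$, together with $\delta(G)\geq cpn$, forces every graph on at most $n$ vertices with maximum degree at most $\Delta$. He proved this for $\Delta=2$ with the help of Theorem~\ref{thm:morris}. Our argument does not address the cases $\Delta\geq 3$. It relies on the fact that a clique of $\Pi$ can be discarded without disturbing the others, and it would be interesting to find a substitute for this step when the graph to be embedded is connected.

\end{document}
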